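\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\operatorname{RD}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of Tverberg's Theorem for Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rousseeuw and Hubert conjectured in 1999 that any $(r-1)(d+1)+1$ hyperplanes in $\R^d$ can be split into $r$ parts so that some point has positive regression depth in every part. This statement is the main theorem of a 2023 paper by Schnider and Sober\'on. We give a short proof that uses one linear program, a count of its equations, and the KKM lemma. It needs no general position assumption. The same argument shows that any $r(d+1)$ hyperplanes in general position form $r$ simplices with a common interior point. This was conjectured by Karasev, who proved it when $r$ is a prime power.
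\end{abstract}

\section{Introduction}\label{sec:introduction}

Many theorems about finite point sets have counterparts for hyperplane arrangements. These rarely follow from projective duality, which does not preserve convex hulls. In the counterpart of Tverberg's theorem \cite{Tverberg}, lying in the convex hull of a set is replaced by having positive depth in the following sense.

\begin{definition}
Let $A$ be a finite arrangement of hyperplanes in $\R^d$ and let $q$ be a point. For each closed ray starting at $q$, count the hyperplanes of $A$ that it meets or is parallel to. The smallest of these numbers is the regression depth $\RD(A,q)$.
\end{definition}

Amenta, Bern, Eppstein, and Teng \cite{Amenta} showed that some point always has regression depth at least $|A|/(d+1)$. Our subject is the following stronger statement, conjectured by Rousseeuw and Hubert \cite{Rousseeuw}.

\begin{restatable}[Schnider and Sober\'on \cite{SchniderSoberon}]{theorem}{tverberg}\label{thm:tverberg}
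For all positive integers $r$ and $d$, every arrangement $A$ of at least $(r-1)(d+1)+1$ hyperplanes in $\R^d$ has a partition $A_1,\dots,A_r$ for which some point $q\in\R^d$ satisfies $\RD(A_j,q)\ge 1$ for all $j$.
\end{restatable}

Earlier work covered the plane \cite{Rousseeuw} and, by equivariant topology, the case where $r$ is a prime power \cite{KarasevRays,KarasevMatschke}. A recent lifting of Lopez and Sober\'on \cite{Lopez} gives a quick reduction to Tverberg's theorem, but it requires $(r-1)d(d+3)/2+1$ hyperplanes.

For the sharp bound and arbitrary $r$ and $d$, the only earlier argument we know is the one in \cite{SchniderSoberon}. It adapts Roudneff's proof of Tverberg's theorem \cite{Roudneff}: it projects $q$ onto the hyperplanes, minimizes the largest distance from $q$ to the convex hulls of the projected parts, analyzes the minimum in general position, and then moves a hyperplane to another part. The analysis is delicate because the projections move with $q$.\footnote{We could not verify one step of the arXiv version of \cite{SchniderSoberon}. It takes the gradient of the distance from $q$ to such a hull to be parallel to $q-y$, where $y$ is the nearest point of the hull. If the part consists of the two coordinate axes of $\R^2$ and $q=(s,t)$ with $s,t>0$, the distance is $st/\sqrt{s^2+t^2}$. Its gradient is parallel to $(t^3,s^3)$, while $q-y$ is parallel to $(t,s)$. Nothing below depends on \cite{SchniderSoberon}.}

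We avoid this analysis by choosing sides of the hyperplanes first and finding $q$ last. A \emph{side} of a hyperplane is one of the two closed half-spaces it bounds. We call a family of half-spaces \emph{balanced} if the origin lies in the convex hull of their outer unit normals.

\begin{restatable}{theorem}{sides}\label{thm:sides}
Let $r$ and $d$ be positive integers and let $A$ be an arrangement of $n\ge r(d+1)$ hyperplanes in $\R^d$. There are balanced families $F_1,\dots,F_r$ of sides of hyperplanes of $A$ such that
\begin{enumerate}
\item[(a)] each hyperplane contributes at most one side, and to at most one family, and
\item[(b)] the half-spaces in $F_1\cup\dots\cup F_r$ have a common point.
\end{enumerate}
\end{restatable}

We prove this in Section \ref{sec:sides} and deduce Theorem \ref{thm:tverberg} in Section \ref{sec:tverberg}. Apart from the KKM lemma, which is a form of Brouwer's theorem, all steps are linear, and degenerate arrangements need no separate treatment.

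Theorem \ref{thm:sides} also confirms the dual Tverberg conjecture of Karasev \cite[Conjecture~1]{KarasevDual}. To our knowledge it had been established only for $d\le 2$ and for prime powers $r$, see \cite{KarasevDual}. Here \emph{general position} means that any $d$ of the hyperplanes meet in exactly one point and no $d+1$ of them meet.

\begin{corollary}\label{cor:karasev}
Any $r(d+1)$ hyperplanes in general position in $\R^d$ can be split into $r$ sets of size $d+1$ whose simplices have a common interior point.
\end{corollary}

The idea of applying Sperner's lemma to a family of linear programs parametrized by a simplex is due to Meunier, Mulzer, Sarrabezolles, and Stein \cite{Meunier}, who used it to prove the colorful Carath\'eodory theorem. Polyanskii \cite{Polyanskii} recently proved that theorem from triangulations and the KKM lemma. Maximizing a linear function on the fibers of a projection also appears in the homological proof of Tverberg's theorem for polytopes by Avvakumov and Karasev \cite{Avvakumov}. What we add is a program that sees both sides of every hyperplane, and whose objective function forces the chosen sides to intersect. It is modeled on the classical dual of weighted least absolute deviations regression.

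\section{From half-spaces to regression depth}\label{sec:halfspaces}

We write a closed half-space as $H=\{p\in\R^d\mid\langle a_H,p\rangle\le b_H\}$ with $\|a_H\|=1$. Its boundary is $\partial H$, and the other side of $\partial H$ is $\bar H$. Thus $a_{\bar H}=-a_H$ and $b_{\bar H}=-b_H$. For a family $F$ of half-spaces, $\partial F$ is the set of their boundaries.

\begin{observation}\label{obs:balanced}
Let $F$ be a balanced family of half-spaces that contain $q$, and let $u\ne0$. Then $\langle a_H,u\rangle\ge0$ for some $H\in F$, and the ray from $q$ in direction $u$ meets or is parallel to $\partial H$. In particular, $\RD(\partial F,q)\ge1$.
\end{observation}

Indeed, a convex combination of the numbers $\langle a_H,u\rangle$ is zero, so one of them is non-negative. If it is zero the ray is parallel to $\partial H$, and if it is positive the ray leaves $H$.

We use two standard tools. The first is Farkas' lemma \cite[Chapter~7]{Schrijver}: if finitely many closed half-spaces $H$ have no common point, then there are $\lambda_H\ge0$ with $\sum\lambda_Ha_H=0$ and $\sum\lambda_Hb_H<0$. The second is the facet form of the KKM lemma \cite{KKM}. We recall its derivation from Brouwer's theorem for completeness.

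\begin{lemma}\label{lem:kkm}
Let $n\ge2$ and $\Delta=\{w\in\R^n_{\ge0}\mid\sum_i w_i=1\}$. If closed sets $K_1,\dots,K_n\subseteq\Delta$ cover $\Delta$ and each $K_i$ contains the facet $w_i=0$, then they have a common point.
\end{lemma}

\begin{proof}
Let $g_i(w)$ be the distance from $w$ to $K_i$, and put $g=\max_i g_i$ and $s=\sum_i(g-g_i)$. The continuous self-map of $\Delta$ with coordinates $(w_i+g-g_i)/(1+s)$ has a fixed point $w$, at which $sw_i=g-g_i$ for all $i$. Suppose that $g>0$ there, and pick $i$ with $g_i=g$. Then $w\notin K_i$, so $w_i>0$ and $s=0$. Thus all $n$ distances equal $g$, and $w$ is not covered. Hence $g=0$.
\end{proof}

\section{Choosing sides: a linear program}\label{sec:sides}

In this section we give the hyperplanes weights and spread each weight over the two sides and the $r$ families in an optimal way. The KKM lemma then finds weights for which nothing is split.

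\sides*

\begin{proof}
Let $A=\{h_1,\dots,h_n\}$. Consider arrays $x=(x_{H,j})$, where $H$ runs over the $2n$ sides and $1\le j\le r$. Let $P$ be the polytope of non-negative arrays with
\begin{equation}\label{eq:P}
\sum_H x_{H,j}=\frac1r\qquad\text{and}\qquad\sum_H x_{H,j}\,a_H=0\qquad\text{for } j=1,\dots,r.
\end{equation}
For $x\in P$, each family $F_j(x)=\{H\mid x_{H,j}>0\}$ is balanced.

The \emph{entries of $h_i$} are the $2r$ numbers $x_{H,j}$ with $\partial H=h_i$. Let $\pi_i(x)$ be their sum. The linear map $\pi=(\pi_1,\dots,\pi_n)$ sends $P$ onto $\Delta$: for a preimage of $w$, set all entries of $h_i$ equal to $w_i/(2r)$. Define the \emph{value} of an array by
\[
v(x)=\sum_{H,j}x_{H,j}\,b_H.
\]
We compare arrays by value and break ties lexicographically. That is, we fix an order of the positions and say that $y$ \emph{beats} $x$ if the first non-zero coordinate of $(v(y-x),\,y-x)$ is positive. Each fiber $P\cap\pi^{-1}(w)$ is compact and non-empty, so it contains exactly one array that beats all the others. We call these arrays \emph{optimal}.

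Let $S_i$ be the set of optimal arrays in which $h_i$ has at most one positive entry, and let $K_i=\pi(S_i)$. Clearly $K_i$ contains the facet $w_i=0$.

\medskip\noindent\emph{The sets $K_i$ cover $\Delta$.}
Otherwise there is an optimal $x$ in which every $h_i$ has two positive entries. Add $t_i$ to one of them and subtract $t_i$ from the other. This does not change $\pi(x)$. Preserving \eqref{eq:P} imposes $r(d+1)$ homogeneous linear equations on $t_1,\dots,t_n$, and one of them is redundant because the sum of all entries is unchanged. As $n\ge r(d+1)$, there is a small solution $t\ne0$. Both $t$ and $-t$ give arrays in the fiber of $x$, and one of them beats $x$, a contradiction.

\medskip\noindent\emph{The sets $K_i$ are closed.}
Let $x\in S_i$, and let $y\in P$ satisfy $\supp y\subseteq\supp x$. If some $y'$ in the fiber of $y$ beat $y$, then for small $\varepsilon>0$ the array $x+\varepsilon(y'-y)$ would be non-negative, lie in the fiber of $x$, and beat $x$. So $y$ is optimal, and hence $y\in S_i$. Thus $S_i$ is a union of faces of $P$, and $K_i$ is compact.

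\medskip
By Lemma \ref{lem:kkm}, some $w$ lies in every $K_i$. The optimal array $x$ with $\pi(x)=w$ is unique, so it lies in every $S_i$. The families $F_j=F_j(x)$ therefore satisfy (a).

To prove (b), put $\mu_H=\sum_j x_{H,j}$ and suppose that the sides with $\mu_H>0$ have no common point. After scaling, Farkas' lemma gives numbers $0\le\lambda_H\le\mu_H$ with $\sum\lambda_Ha_H=0$ and $\sum\lambda_Hb_H<0$. Move the weight $\lambda_H$ from each side $H$ to $\bar H$, and share the result equally among the families:
\[
y_{H,j}=\frac{\mu_H-\lambda_H+\lambda_{\bar H}}{r}\ge0.
\]
For each $j$ we have $\sum_H y_{H,j}=1/r$ and $\sum_H y_{H,j}a_H=-\frac2r\sum\lambda_Ha_H=0$, so $y\in P$. Moreover, $\pi(y)=\pi(x)$ and $v(y)=v(x)-2\sum\lambda_Hb_H>v(x)$. This contradicts the optimality of $x$.
\end{proof}

\section{The last part: Tverberg's theorem for hyperplanes}\label{sec:tverberg}

Theorem \ref{thm:sides} provides $r-1$ parts and leaves one hyperplane to spare. We obtain the last part by moving the common point as close to that hyperplane as possible.

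\tverberg*

\begin{proof}
If $r=1$, take $q$ on any hyperplane. Otherwise fix $h\in A$ and apply Theorem \ref{thm:sides} to $A\setminus\{h\}$ to get families $F_1,\dots,F_{r-1}$. The intersection $C$ of all their members is a non-empty polyhedron. Let $q$ be a point of $C$ closest to $h$. It exists because either $C$ meets $h$, or the distance to $h$ is an affine function on $C$ that is bounded below.

For $j<r$, if $q$ lies on the boundary of a member of $F_j$, choose one such member $G_j$ and put $A_j=\{\partial G_j\}$. If not, put $A_j=\partial F_j$. These sets are disjoint by (a), and $\RD(A_j,q)\ge1$, trivially in the first case and by Observation \ref{obs:balanced} in the second. Let $A_r$ consist of all remaining hyperplanes, including $h$.

Suppose that the ray from $q$ in some direction $u$ neither meets nor is parallel to any hyperplane of $A_r$. Then $q$ lies on no hyperplane of $A_r$, so among the half-spaces defining $C$ only the chosen $G_j$ have $q$ on their boundary. For each chosen $G_j$, the other members of $F_j$ have their boundaries in $A_r$, so Observation \ref{obs:balanced} forces $\langle a_{G_j},u\rangle\ge0$. It follows that $q-\varepsilon u\in C$ for small $\varepsilon>0$. But the ray misses $h$ and is not parallel to it, so $q-\varepsilon u$ is closer to $h$ than $q$ is. This contradiction shows that $\RD(A_r,q)\ge1$.
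\end{proof}

Karasev's conjecture is the general position case of Theorem \ref{thm:sides}.

\begin{proof}[Proof of Corollary \ref{cor:karasev}]
Take $F_1,\dots,F_r$ and a common point $q$ from Theorem \ref{thm:sides}. Any $d$ normals are linearly independent, so each $F_j$ has at least $d+1$ members. By (a), it has exactly $d+1$, and the sets $\partial F_j$ partition the arrangement. The normals of $F_j$ span $\R^d$ and have a dependence with all coefficients positive, so $\bigcap F_j$ is bounded. At most $d$ hyperplanes pass through $q$, and their normals are independent, so a small move takes $q$ into the interior of all chosen sides. Thus $\bigcap F_j$ is the simplex formed by $\partial F_j$, and the moved point is interior to all $r$ simplices.
\end{proof}

\end{document}
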